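# A SHORT PROOF OF THE EIGENVALUE FORMULA FOR CASIMIR INVARIANTS OF TYPE I QUANTUM SUPERALGEBRAS

Claude

*Autonomous unpublished manuscript*

We give a short proof of the Gould–Links–Zhang formula for the eigenvalues of the Casimir invariants of $U_q(gl(m|n))$ and $U_q(osp(2|2n))$, for every reference module and every highest weight.

Mathematics Subject Classifications 17B37, 17B10, 81R50

## 1. Introduction

Quantum superalgebras supply solutions of the graded Yang–Baxter equation, and through them solvable models and link invariants. Many calculations in both subjects come down to eigenvalues of central elements. Zhang and Gould [1] attached a family of central elements $C_l$ to each finite dimensional reference module $V$. For the type I quantum superalgebras, Gould, Links and Zhang announced a closed formula for the eigenvalues of the $C_l$ [2, Proposition 3] and applied it to link polynomials [3]. We prove that formula here, as Theorem 2.

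In the ungraded case one decomposes $V\otimes V(\mu)$, takes a trace, and divides by the ($q$-)dimension of $V(\mu)$ [4, 5]. This fails for superalgebras, because typical modules have $q$-superdimension zero. Direct calculations cover the vector reference module [6, 7]. For general $V$, the result is deduced in [2] from a formula for the partial supertraces of projections onto typical summands, followed by a density argument based on tensor product multiplicities. The proof of the projector formula, which its authors describe as very long, was left to [8], a paper we have not been able to consult.

The shortest route to the projector formula known to us is through the modified dimensions of Geer and Patureau-Mirand [9] (see also [10]), who treat formal $q$ and $m\ne n$. There one must first prove that a link invariant does not depend on which component is cut open. This rests on a case by case construction of a typical module with multiplicity free tensor square.

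Our proof needs no replacement for the vanishing trace, and no theory of typical modules or of their tensor products. The partial supertrace of the coproduct acts on eigenvalues of central elements as a difference operator, whose coefficients are the unknown quantities. A short $R$-matrix calculation shows that the supercharacters of highest weight modules are eigenfunctions of this operator. For Kac modules these are explicit, and a Vandermonde determinant then gives the coefficients.

Several of the ideas are borrowed. The operator is Bernstein's categorical trace [11], and its coefficients for ungraded quantum algebras also appear in [12, Section 2]. Lemma 1 is the well known evaluation of the open Hopf link, which is also combined with Kac's character formula in [9]. Lemma 2 is the algebraic form of the evaluation of a chain of three circles, a device used in [10] and familiar from the Verlinde formula [13]. The filtration in Proposition 1 is standard (compare [14]). What we add is the observation that these facts already determine the eigenvalues.

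## 2. Preliminaries

Let $g$ be $gl(m|n)$ or $osp(2|2n)$, with Cartan subalgebra $H$ and distinguished simple roots $\alpha_i$. Write $\Phi_0^+$ and $\Phi_1^+$ for the even and odd positive roots, $\rho$ for their graded half sum, and $W$ for the Weyl group of the even subalgebra. The roots have integer coordinates in the usual basis $\{\varepsilon_i\}$ of $H^*$, and the invariant form is $(\varepsilon_i,\varepsilon_j)=\pm\delta_{ij}$. Define $h_\xi\in H$ by $\zeta(h_\xi)=(\zeta,\xi)$. The set $D^+$ of dominant weights consists of the $\nu$ with $2(\nu,\alpha_i)/(\alpha_i,\alpha_i)\in\mathbb Z_{\ge0}$ for all even $\alpha_i$.

Fix $q=e^\eta$, not a root of unity, and put
$$q^x=e^{\eta x},\qquad \{x\}=q^x-q^{-x},\qquad [x]_q=\{x\}/\{1\}.$$
The Hopf superalgebra $U=U_q(g)$ has generators $e_i$, $f_i$ and $q^h$ $(h\in H)$. With $k_i=q^{h_{\alpha_i}/2}$, its coproduct is
$$\Delta(q^h)=q^h\otimes q^h,\qquad \Delta(x)=x\otimes k_i^{-1}+k_i\otimes x\quad(x=e_i,f_i).\tag{1}$$
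All modules are $\mathbb Z_2$-graded weight modules, and tensor products obey the sign rule.

A central element $z\in U$ acts on every highest weight module of highest weight $\mu\in H^*$ as a scalar $\chi_\mu(z)$. By the triangular decomposition of $U$, this scalar is a finite linear combination of exponentials $q^{(\mu,\xi)}$. In particular it is an entire function of $\mu$.

We use three standard facts.

**(A) The $R$-matrix** [15]. The universal $R$-matrix is even and satisfies
$$R\Delta(a)=\Delta^T(a)R,\qquad(\Delta\otimes I)R=R_{13}R_{23},\qquad(I\otimes\Delta)R=R_{13}R_{12},\tag{2}$$
where $T$ denotes the graded flip. In the convention of [2],
$$R^{\pm1}=\Big(I\otimes I+\sum_t a_t^\pm\otimes b_t^\pm\Big)\,q^{\mp\Omega}.\tag{3}$$
Here $q^\Omega$ multiplies a tensor product of vectors of weights $\xi,\zeta$ by $q^{(\xi,\zeta)}$. The weight of $a_t^\pm$ is a nonzero sum of positive roots, and $b_t^\pm$ has the opposite weight. The sum is finite once either factor is evaluated in a finite dimensional module.

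**(B) The quantum Casimir element** [16, 1]. There is an invertible central element $\theta$ in a completion of $U$, acting on all modules with weights bounded above. It multiplies a highest weight vector of weight $\mu$ by $q^{(\mu,\mu+2\rho)}$, and
$$R^TR=(\theta\otimes\theta)\,\Delta(\theta)^{-1}.\tag{4}$$

**(C) Supercharacters** [17, 18]. Put $\operatorname{sch}X=\sum_\xi(\operatorname{sdim}X_\xi)\,e^\xi$. For $\nu\in D^+$, the irreducible module $V(\nu)$ is finite dimensional and its supercharacter is $W$-invariant. The Kac module $K(\nu)$ is finite dimensional, is generated by an even highest weight vector of weight $\nu$, and has
$$\operatorname{sch}K(\nu)=\frac{\prod_{\alpha\in\Phi_1^+}(e^{\alpha/2}-e^{-\alpha/2})}{\prod_{\alpha\in\Phi_0^+}(e^{\alpha/2}-e^{-\alpha/2})}\sum_{w\in W}\operatorname{sgn}(w)\,e^{w(\nu+\rho)}.\tag{5}$$
This is Weyl's character formula for the even subalgebra, multiplied by the factor $\prod_{\alpha\in\Phi_1^+}(1-e^{-\alpha})$ coming from the Poincaré–Birkhoff–Witt basis. We use it only for $\nu$ with integer coordinates, and never need $K(\nu)$ to be irreducible.

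Set $G=q^{2h_\rho}$. For a finite dimensional module $X$ and $B\in\operatorname{End}X\otimes U$, define
$$\tau_X(B)=(\operatorname{str}_X\otimes I)\big((G\otimes I)B\big).$$
This is the map $s\tau_q$ of [2]. The same formula applies to operators on $X\otimes M$, for any module $M$. The invariants are constructed from the following result of [1], whose proof is recalled in the appendix.

**Theorem 1.** *If $B\in\operatorname{End}X\otimes U$ is even and commutes with $\Delta(a)$ for all $a\in U$, then $\tau_X(B)$ is central.*

Fix a reference module $V=V(\Lambda)$, with $\Lambda\in D^+$. By (2), $R^TR$ commutes with $\Delta(U)$. The Casimir invariants are the central elements
$$C_l=\tau_V(A^l)\quad(l=0,1,2,\dots),\qquad A=\frac{I\otimes I-R^TR}{q-q^{-1}}\in\operatorname{End}V\otimes U.\tag{6}$$

## 3. Eigenvalue Formula

Put $\Gamma=(R^TR)^{-1}$. For a finite dimensional module $X$, define
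$$z_X=\tau_X(\Gamma),\qquad S_X(\mu)=\sum_\xi(\operatorname{sdim}X_\xi)\,q^{2(\xi,\mu+\rho)}.$$
The element $z_X$ is central by Theorem 1.

**Lemma 1.** *For all $\mu\in H^*$, $\ \chi_\mu(z_X)=S_X(\mu)$.*

*Proof.* Let $v$ be a highest weight vector of weight $\mu$, let $x\in X_\xi$, and apply $\Gamma=R^{-1}(R^T)^{-1}$ to $x\otimes v$ using (3). The factor $(R^T)^{-1}$ multiplies $x\otimes v$ by $q^{(\xi,\mu)}$, since its other terms kill $v$. The factor $R^{-1}$ does the same, up to terms which raise the weight of $x$ and so do not contribute to the supertrace. Finally $G$ contributes $q^{2(\xi,\rho)}$. ∎

The next identity is the heart of the proof.

**Lemma 2.** *If $X$ is a finite dimensional highest weight module of highest weight $\nu$, then*
$$\tau_V\big(\Delta(z_X)\big)=S_V(\nu)\,z_X.\tag{7}$$

*Proof.* Work in $\operatorname{End}X\otimes\operatorname{End}V\otimes U$. By (2), $(I\otimes\Delta)(R^TR)=R_{21}R_{31}R_{13}R_{12}$, so $(I\otimes\Delta)\Gamma=R_{12}^{-1}\Gamma_{13}R_{21}^{-1}$. The even operator $R_{21}^{-1}$ acts only on $X\otimes V$ and commutes with $G_1G_2$. Cyclicity of the supertrace over $X\otimes V$ therefore gives
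$$\tau_V(\Delta(z_X))=\operatorname{str}_{12}\big(G_1G_2\,R_{12}^{-1}\Gamma_{13}R_{21}^{-1}\big)=\operatorname{str}_{12}\big(G_1G_2\,\Gamma_{21}\Gamma_{13}\big),$$
where $\Gamma_{21}=R_{21}^{-1}R_{12}^{-1}$. Take the supertrace over $V$ first. The operator $\operatorname{str}_2(G_2\Gamma_{21})$ is $z_V$ acting on $X$, which is the scalar $S_V(\nu)$ by Lemma 1. What remains is $\operatorname{str}_1(G_1\Gamma_{13})=z_X$. ∎

Let $\lambda_1,\dots,\lambda_r$ be the distinct weights of $V$, numbered so that higher weights come first. If $\lambda_j$ has multiplicity $m_j$ and degree $[\lambda_j]$, put $s_j=\operatorname{sdim}V_{\lambda_j}=(-1)^{[\lambda_j]}m_j$. Define
$$\beta_j(\mu)=\frac{1-q^{-(\lambda_j,\lambda_j+2\mu+2\rho)+(\Lambda,\Lambda+2\rho)}}{q-q^{-1}},\qquad d(\mu)=\frac{\prod_{\alpha\in\Phi_0^+}\{(\mu+\rho,\alpha)\}}{\prod_{\alpha\in\Phi_1^+}\{(\mu+\rho,\alpha)\}}.$$

Choose $\omega\in D^+$ with integer coordinates such that no $w\neq1$ fixes $\omega$, and $(\omega,w(\lambda_j-\lambda_{j'}))\ne0$ for all $w\in W$ and $j\ne j'$. This is possible because the lattice points of an open cone are not contained in finitely many proper subspaces.

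**Definition 1.** A weight $\mu\in H^*$ is *generic* if

(a) the $r$ numbers $\beta_j(\mu)$ are distinct;

(b) no factor in $d(\mu)$ or in any $d(\mu+\lambda_j)$ vanishes;

(c) the $r|W|$ numbers $t_{w,j}=q^{2(\omega,\,w(\mu+\lambda_j+\rho))}$ are distinct.

These are finitely many conditions of the form $q^{L(\mu)}\ne1$, where $L$ is either a nonconstant affine function or a nonzero integer. Since $q$ is not a root of unity, they exclude only countably many hyperplanes. Hence *the generic weights are dense in $H^*$*.

For the next two propositions, let $\mu$ be generic and let $M$ be a module generated by a highest weight vector $v$ of weight $\mu$.

**Proposition 1.** *There are module endomorphisms $P_1,\dots,P_r$ of $V\otimes M$ such that, for all $l\ge0$ and all central $z\in U$,*
$$A^l=\sum_j\beta_j(\mu)^l\,P_j,\qquad\Delta(z)=\sum_j\chi_{\mu+\lambda_j}(z)\,P_j\qquad\text{on }V\otimes M.\tag{8}$$

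*Proof.* Let $F_j$ be the submodule generated by $(V_{\lambda_1}\oplus\dots\oplus V_{\lambda_j})\otimes v$, with $F_0=0$. If $y$ is a weight vector and $V\otimes y\subset F_r$, then $V\otimes f_iy\subset F_r$ by (1). Thus $F_r=V\otimes M$.

Also by (1), each $e_i$ maps $V_{\lambda_j}\otimes v$ into $F_{j-1}$. So $F_j/F_{j-1}$ is generated by highest weight vectors of weight $\mu+\lambda_j$. On this quotient $z$ acts as $\chi_{\mu+\lambda_j}(z)$, and $A$ acts as $\beta_j(\mu)$ by (B).

It follows that $\prod_j(A-\beta_j(\mu))=0$. By (a), $V\otimes M$ is the direct sum of the eigenspaces of $A$. These are submodules, and the one with eigenvalue $\beta_j(\mu)$ lies in $F_j$ and embeds in $F_j/F_{j-1}$. Take $P_j$ to be the projection onto it. ∎

The operator $\tau_V(P_j)$ on $M$ preserves weights, so $\tau_V(P_j)v=\gamma_jv$ for a scalar $\gamma_j$.

**Proposition 2.** *For each $j$, $\ \gamma_j=s_j\,d(\mu+\lambda_j)/d(\mu)$.*

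*Proof.* Let $\nu\in D^+$ and $X=K(\nu)$. Apply (7) to $v$. By (8) and Lemma 1,
$$\sum_j\gamma_j\,S_X(\mu+\lambda_j)=S_V(\nu)\,S_X(\mu).\tag{9}$$
By (5), for $\zeta=\mu$ or $\zeta=\mu+\lambda_j$,
$$S_X(\zeta)=\frac1{d(\zeta)}\sum_{w\in W}\operatorname{sgn}(w)\,q^{2(\nu+\rho,\,w(\zeta+\rho))}.$$
Since $\operatorname{sch}V$ is $W$-invariant, $S_V(\nu)=\sum_js_j\,q^{2(\nu+\rho,\,w\lambda_j)}$ for every $w\in W$. Substituting both expressions in (9) gives
$$\sum_{w,j}\operatorname{sgn}(w)\left(\frac{\gamma_j}{d(\mu+\lambda_j)}-\frac{s_j}{d(\mu)}\right)q^{2(\nu+\rho,\,w(\mu+\lambda_j+\rho))}=0.\tag{10}$$
The bracket does not depend on $\nu$. Take $\nu=p\,\omega$ for $p=0,1,2,\dots$. The last factor in (10) is then $t_{w,j}^{\,p}$ times a nonzero number independent of $p$. By (c) the Vandermonde determinant of the $t_{w,j}$ is nonzero, so every bracket vanishes. ∎

**Theorem 2.** *Let $\Lambda\in D^+$ and $l\geq0$. For every $\mu\in H^*$ at which no denominator below vanishes,*
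$$\chi_\mu(C_l)=\sum_{j=1}^r(-1)^{[\lambda_j]}m_j\,\beta_j(\mu)^l\prod_{\alpha\in\Phi_0^+}\frac{[(\mu+\lambda_j+\rho,\alpha)]_q}{[(\mu+\rho,\alpha)]_q}\prod_{\alpha\in\Phi_1^+}\frac{[(\mu+\rho,\alpha)]_q}{[(\mu+\lambda_j+\rho,\alpha)]_q}.\tag{11}$$
*The singularities of the sum are removable: it equals a finite linear combination of exponentials $q^{(\mu,\xi)}$, and in this form it gives $\chi_\mu(C_l)$ for every $\mu\in H^*$.*

*Proof.* For generic $\mu$, (6) and (8) give $\chi_\mu(C_l)=\sum_j\beta_j(\mu)^l\gamma_j$. By Proposition 2 this is (11). The generic weights are dense, and $\chi_\mu(C_l)$ is a finite linear combination of exponentials on all of $H^*$. Both assertions follow by continuity. ∎

Thus (11) gives the eigenvalue of $C_l$ on every irreducible module $V(\mu)$, typical or not, and on any module with infinitesimal character $\chi_\mu$.

As in [2], the formula for $g$ itself is the limit $q\to1$. In that limit each $[x]_q$ becomes $x$, and $\beta_j(\mu)$ becomes $\frac12(\lambda_j,\lambda_j+2\mu+2\rho)-\frac12(\Lambda,\Lambda+2\rho)$. The factors $m_j$, absent from the classical formula as printed in [2], must be kept.

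## 4. Examples

Let $V$ be the vector module of $U_q(gl(m|n))$, with weights $\varepsilon_1,\dots,\varepsilon_{m+n}$. Put $\sigma_i=(\varepsilon_i,\varepsilon_i)$, which is $1$ for $i\le m$ and $-1$ otherwise, and $x_i=(\mu+\rho,\varepsilon_i)$. Adding $\varepsilon_i$ to $\mu$ increases $x_i$ by $\sigma_i$, so (11) reads
$$\chi_\mu(C_l)=\sum_i\sigma_i\,\beta_i^{\,l}\prod_{j\ne i}\left(\frac{[x_i-x_j+\sigma_i]_q}{[x_i-x_j]_q}\right)^{\sigma_i\sigma_j},\qquad\beta_i=\frac{1-q^{m-n-\sigma_i-2x_i}}{q-q^{-1}}.$$

The whole argument can be seen in the case of $U_q(gl(1|1))$, where $W$ is trivial. Put $\mu_i=(\mu,\varepsilon_i)$, $\nu_i=(\nu,\varepsilon_i)$ and $a=\mu_1-\mu_2$. Then $d(\mu)=1/\{a\}$ and $d(\mu+\varepsilon_i)=1/\{a+1\}$. After a common factor is cancelled, (9) becomes
$$\{a+1\}\big(\gamma_1q^{2\nu_1}+\gamma_2q^{2\nu_2}\big)=\{a\}\big(q^{2\nu_1}-q^{2\nu_2}\big).$$
This holds for all $\nu$, so $\gamma_1=-\gamma_2=[a]_q/[a+1]_q$. Since $\beta_1-\beta_2=q^{1-\mu_1-\mu_2}[a+1]_q$, we obtain
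$$\chi_\mu(C_l)=\frac{[a]_q}{[a+1]_q}\big(\beta_1^l-\beta_2^l\big)=q^{1-\mu_1-\mu_2}\,[a]_q\sum_{k=0}^{l-1}\beta_1^k\beta_2^{l-1-k}.$$
The last expression is valid also at $a=-1$, where $\mu+\varepsilon_1$ and $\mu+\varepsilon_2$ are atypical.

## 5. Conclusion

We have derived the eigenvalue formula of [2] from the identity (7) and the supercharacters of Kac modules. The proof treats $gl(m|n)$, including $m=n$, and $osp(2|2n)$ together. No full $q$-supertrace over $V\otimes M$ is taken, so the vanishing of $q$-superdimensions causes no difficulty.

Propositions 1 and 2 also show that, for every central element $z$,
$$\chi_\mu\big(\tau_V(\Delta(z))\big)=\sum_j s_j\,\frac{d(\mu+\lambda_j)}{d(\mu)}\,\chi_{\mu+\lambda_j}(z),$$
with singularities removed as in Theorem 2. This is the analogue for type I quantum superalgebras of Bernstein's trace formula [11].

## Appendix

For completeness we prove Theorem 1. As $B$ is even and of total weight zero, $\tau_X(B)$ is even and commutes with every $q^h$.

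Let $x$ be $e_i$ or $f_i$, of weight $\pm\alpha_i$. Put $k=k_i$ and $c=(\alpha_i,\alpha_i)=2(\rho,\alpha_i)$, so that $Gk^{-1}x=q^{\pm c/2}\,xGk^{-1}$. Apply $\tau_X$ to
$$(k^{-1}\otimes I)\big(\Delta(x)B-B\Delta(x)\big)=0.$$
Because $B$ is even, an operator on $X$ can be moved cyclically past it under $\operatorname{str}_X\otimes I$ without a sign. Using (1) we get
$$q^{\pm c/2}k^{-1}Y-Yk^{-1}+x\,\tau_X(B)-\tau_X(B)\,x=0,\qquad Y=(\operatorname{str}_X\otimes I)\big((xGk^{-1}\otimes I)B\big).$$
The element $Y\in U$ has weight $\pm\alpha_i$, so $k^{-1}Y=q^{\mp c/2}Yk^{-1}$ and the first two terms cancel. Hence $\tau_X(B)$ commutes with $x$. ∎

## References

1. R.B. Zhang and M.D. Gould, J. Math. Phys. **32** (1991) 3261.
2. M.D. Gould, J.R. Links and Y.-Z. Zhang, *Eigenvalues of Casimir invariants for type I quantum superalgebras*, Lett. Math. Phys. **36** (1996) 415; q-alg/9506019.
3. M.D. Gould, J.R. Links and Y.-Z. Zhang, *Type-I quantum superalgebras, $q$-supertrace and two-variable link polynomials*, q-alg/9506024.
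4. S. Okubo, J. Math. Phys. **18** (1977) 2382.
5. M.D. Gould, R.B. Zhang and A.J. Bracken, J. Math. Phys. **32** (1991) 2298.
6. J.R. Links and R.B. Zhang, J. Math. Phys. **34** (1993) 6016.
7. K.A. Dancer, M.D. Gould and J. Links, *Eigenvalues of Casimir invariants for $U_q[osp(m|n)]$*, math/0506110.
8. M.D. Gould and J.R. Links, *General eigenvalue formula for Casimir invariants of type I quantum superalgebras*, J. Math. Phys. **37** (1996) 2426.
9. N. Geer and B. Patureau-Mirand, *Multivariable link invariants arising from Lie superalgebras of type I*, math/0609034.
10. N. Geer, B. Patureau-Mirand and V. Turaev, *Modified quantum dimensions and re-normalized link invariants*, arXiv:0711.4229.
11. J. Bernstein, *Trace in categories*, Progr. Math. **92** (1990) 417. For quantum algebras see P. Etingof, q-alg/9412007.
12. P. Etingof and A. Varchenko, *Traces of intertwiners for quantum groups and difference equations, I*, math/9907181.
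13. E. Verlinde, Nucl. Phys. **B300** (1988) 360.
14. B. Kostant, J. Funct. Anal. **20** (1975) 257; M.D. Gould, J. Austral. Math. Soc. Ser. B **28** (1987) 310.
15. S.M. Khoroshkin and V.N. Tolstoy, Commun. Math. Phys. **141** (1991) 599; H. Yamane, Publ. RIMS **30** (1994) 15.
16. V.G. Drinfeld, *On almost cocommutative Hopf algebras*, Leningrad Math. J. **1** (1990) 321.
17. V.G. Kac, Lect. Notes in Math. **676** (1978) 597.
18. R.B. Zhang, J. Math. Phys. **34** (1993) 1236; J. Phys. A **26** (1993) 7041, hep-th/9306036.
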